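\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathsf s}
\newcommand{\cn}{\mathsf c}
\newcommand{\W}{\mathcal W}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Finite time curvature blow-up for curvature quotient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the locally constrained flow $\partial_tX=(\phi'-uH_k/H_{k-1})\nu$, $2\le k\le n$, can become singular in finite time in every space form. The initial hypersurface can be taken smooth, strictly convex and arbitrarily close in $C^1$ to a geodesic sphere. This answers in the negative the convergence problem posed in the sphere by Chen, Guan, Li and Scheuer. We also prove that, for $2\le k\le n-1$, the Gerhardt--Urbas theorem for the inverse flow with speed $H_{k-1}/H_k$ fails for every smooth anisotropy whose Wulff shape is not an ellipsoid. Both results rest on the uniform ellipticity of the quotient operator after a Lewy--Legendre transform, which lets the flow be continued through an infinite principal curvature.
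\end{abstract}

\maketitle

\section{Introduction}

We consider closed hypersurfaces in the space form $\mathbb M^{n+1}$ of curvature $K\in\{1,0,-1\}$, $n\ge2$, which move by the curvature quotient flow
\begin{equation}\label{GL}
\partial_tX=(\phi'-uF(\kappa))\nu,\qquad F=\Big(\frac{H_k}{H_l}\Big)^{\frac1{k-l}},\qquad 1\le l<k\le n.
\end{equation}
Here $\nu$ is the outer unit normal, $\kappa_1\ge\dots\ge\kappa_n$ are the principal curvatures, and $H_j=\sigma_j/\binom nj$. The ambient metric is $d\rho^2+\phi(\rho)^2g_{S^n}$, where $\rho$ is the distance to a point $o$ and $\phi=\sin\rho$, $\rho$ or $\sinh\rho$. We put $V=\phi\,\partial_\rho$ and $u=\langle V,\nu\rangle$. The question is whether a smooth strictly convex hypersurface enclosing $o$ stays smooth under \eqref{GL}.

Flows of this kind serve to prove isoperimetric inequalities. Gerhardt \cite{Ger} and Urbas \cite{Urb} showed that in $\R^{n+1}$ the inverse flow $\partial_tX=F^{-1}\nu$ keeps a star-shaped $k$-convex hypersurface smooth for all time, and makes it round after rescaling. Guan and Li \cite{GL09} deduced the quermassintegral inequalities for such hypersurfaces. They later proved that \eqref{GL} with $F=H_1$ converges from every star-shaped hypersurface \cite{GL15}. For $l=k-1$, the flow \eqref{GL} fixes one quermassintegral and decreases the next; see \cite{GL18,GL21}. Brendle, Guan and Li introduced the companion flow
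\begin{equation}\label{BGL}
\partial_tX=\Big(\phi'\frac{H_{m-1}}{H_m}-u\Big)\nu
\end{equation}
(see \cite{GL21}), and Hu, Li and Wei \cite{HLW} proved its convergence for horospherically convex hypersurfaces of hyperbolic space. Chen, Guan, Li and Scheuer \cite{CGLS} studied these flows in the sphere. For \eqref{GL} with $l=k-1$ they obtained the lower order estimates and the preservation of convexity. They pointed out that convergence would give all the quermassintegral inequalities for convex domains of the sphere, and left it as an open problem. The missing step is an upper bound for $\kappa_1$.

The same step is missing in the anisotropic setting. Let $\W\subset\R^{n+1}$ be a smooth closed hypersurface with positive curvature enclosing the origin, called the Wulff shape. Let $\gamma$ be its support function, extended with degree one, and let $A(\nu)=D^2\gamma(\nu)|_{\nu^\perp}$. The anisotropic curvatures $\kappa^\gamma$ of a hypersurface with Weingarten map $h$ are the eigenvalues of $A(\nu)h$. The anisotropic inverse flow is
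\begin{equation}\label{IAF}
\partial_tX=\frac{\gamma(\nu)}{F(\kappa^\gamma)}\,\nu .
\end{equation}
Xia proved convergence from convex hypersurfaces for a class of speeds \cite{Xia1}, and from star-shaped hypersurfaces when $F=H_1$ \cite{Xia2}. To our knowledge, the star-shaped case has remained open for every $k\ge2$. It is the natural route to an anisotropic version of \cite{GL09}.

Recent work on elliptic equations might suggest positive answers. Dong and Zhang \cite{DZ} proved interior Hessian estimates for semiconvex solutions of $\sigma_k/\sigma_l=f(x,u)$ with $k-l\le2$. For constant $f$, semiconvexity was removed by Qiu and Yan \cite{QY} and by Li and Wu \cite{LW}. Han and Ma \cite{HM} obtained interior estimates for a curvature quotient equation. A key step in \cite{DZ} is that the quotient operator becomes uniformly elliptic after a Lewy--Legendre transform. We use this fact in the following form, where $\Gamma_k$ is the G\aa rding cone.

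\begin{lem}\label{key}
Let $1\le l<k\le n$ and $G=(\sigma_k/\sigma_l)^{1/(k-l)}$. For $\lambda\in\Gamma_k$ and every $i$,
\[
\frac{\partial G}{\partial\lambda_i}\ge\frac1k\Big(\frac{G}{G+\lambda_i^+}\Big)^2,\qquad \lambda_i^+=\max\{\lambda_i,0\}.
\]
\end{lem}

For semiconvex $\lambda$ and $k-l\le2$, such a bound is contained in \cite{DZ}. Versions without semiconvexity for $k-l\le2$ are in \cite{QY,LW}. Our proof uses the lifting of \cite{DXZ,DZ}: we adjoin a negative entry to $\lambda$, chosen so that the longer vector lies on the boundary of a G\aa rding cone.

For hypersurfaces, the Lewy--Legendre transform is the passage to an outer parallel hypersurface. By Lemma \ref{key}, the transformed flow stays strictly parabolic when $\kappa_1=\infty$. We can therefore start it from a body with an edge and compute whether the edge is rounded off or folds over. In the second case, slightly rounded copies of the body become singular. The tangential--radial decomposition of \cite{DZ} shows where to look. The concavity of $F$ gives nothing in the radial direction, in which the curvatures change by a common factor. This does no harm when $F$ is prescribed, but along a flow the radial component is free.

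The device of perturbing a body with a vanishing radius of curvature was used for other flows by Andrews, McCoy and Zheng \cite{AMZ} and by Ivaki \cite{Iva}. Mooney and Savin \cite{MS} built singular special Lagrangian solutions by a Legendre transform. The closest elliptic result is due to Guan, Ren and Wang \cite{GRW}, who showed that curvature estimates for quotient equations fail for suitably chosen right-hand sides $f(X,\nu)$. Our results are as follows.

\begin{thm}\label{main}
Let $n\ge2$ and $1\le l<k\le n$. Let $S$ be a geodesic sphere centered at $o$, of radius less than $\pi/2$ if $K=1$. For every $\eta>0$ there is a smooth, strictly convex hypersurface of revolution, $\eta$-close to $S$ in $C^1$, for which the solution of \eqref{GL} has maximal existence time $T<\eta$ and
\[
\max\kappa_1(\cdot,t)\to\infty\qquad\text{as }t\to T.
\]
On $[0,T)$ the functions $u$, $F$ and $\kappa_2,\dots,\kappa_n$ stay between two positive constants.
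\end{thm}

\begin{cor}\label{dual}
In the sphere, the flow \eqref{BGL} does not preserve convexity for any $1\le m\le n-1$.
\end{cor}

\begin{thm}\label{aniso}
Let $1\le l<k\le n-1$, and suppose that $\W$ is not an ellipsoid. For every $\eta>0$ there is a smooth star-shaped hypersurface with $\kappa^\gamma\in\Gamma_k$, $\eta$-close to $\W$ in $C^1$, for which the solution of \eqref{IAF} has maximal existence time $T<\eta$ and $\max\kappa_1\to\infty$ as $t\to T$.

Consequently, when $\gamma$ is even, \eqref{IAF} exists for all time from every star-shaped hypersurface with $\kappa^\gamma\in\Gamma_k$ if and only if $\W$ is an ellipsoid.
\end{thm}

\begin{rem}
Among the speeds $H_k/H_{k-1}$, only the case $k=1$ of \cite{GL15,Xia2} escapes Theorem \ref{main} and, for $k<n$, Theorem \ref{aniso}. Our method says nothing about $H_k^{1/k}$, which is infinite on the edges we use. The theorems concern the flows and do not contradict the geometric inequalities for which the flows were designed.
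\end{rem}

Section \ref{s2} proves Lemma \ref{key} and sets up the transform. Section \ref{s3} gives a criterion for blow-up in terms of the speed along an edge. Section \ref{s4} constructs the initial hypersurfaces and proves the theorems.

\section{Preliminaries}\label{s2}

\subsection{Symmetric functions}
Let $\sigma_j$ be the elementary symmetric functions, with $\sigma_0=1$, and let $\Gamma_m=\{\sigma_1>0,\dots,\sigma_m>0\}$. We write $(\lambda|i)$ for $\lambda$ with its $i$-th entry deleted, and $q_j=\sigma_j/\sigma_{j-1}$. For a matrix, $\sigma_j$ is applied to the eigenvalues. The following facts are standard and hold in every dimension.
\begin{enumerate}[(1)]
\item If $\lambda\in\Gamma_m$, then $(\lambda|i)\in\Gamma_{m-1}$.
\item Newton's inequality gives $(j+1)\sigma_{j+1}\sigma_{j-1}\le j\sigma_j^2$. Hence on $\Gamma_m$ the sequence $jq_j$, $1\le j\le m+1$, is nonincreasing.
\item The symmetric matrices with eigenvalues in $\Gamma_k$ form an open convex cone, stable under the addition of nonnegative matrices.
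\end{enumerate}
The letters $c$ and $C$ stand for positive constants whose values are not fixed.

\begin{proof}[Proof of Lemma \ref{key}]
Fix $i$ and put $s_j=\sigma_j(\lambda|i)$. Let $2\le m\le k$. For $0\le t<1$ and $j\le m$, (2) gives
\[
\sigma_j(\lambda,-tq_m)=\sigma_{j-1}(\lambda)\,(q_j-tq_m)>0 .
\]
So the lifted vector $(\lambda,-tq_m)$ lies in $\Gamma_m$. Deleting $\lambda_i$ and letting $t\to1$, we get $s_{m-1}\ge q_ms_{m-2}$ from (1). Therefore
\begin{equation}\label{lift}
\sigma_{m-1}(\lambda)=s_{m-1}+\lambda_is_{m-2}\le s_{m-1}\,\frac{q_m+\lambda_i^+}{q_m}.
\end{equation}
Applying (2) to $(\lambda|i)\in\Gamma_{k-1}$ gives $s_ks_{l-1}\le\frac lk s_{k-1}s_l$. We now use \eqref{lift} with $m=k$ and $m=l+1$:
\[
\frac{\partial\log G}{\partial\lambda_i}
=\frac{s_{k-1}s_l-s_ks_{l-1}}{(k-l)\sigma_k\sigma_l}
\ge\frac1k\,\frac{s_{k-1}s_l}{\sigma_k\sigma_l}
\ge\frac1k\,\frac1{q_k+\lambda_i^+}\,\frac{q_{l+1}}{q_{l+1}+\lambda_i^+}.
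\]
Since $G$ is the geometric mean of $q_{l+1},\dots,q_k$, we have $q_k\le G\le q_{l+1}$. The lemma follows.
\end{proof}

\subsection{The Lewy--Legendre transform}
Both \eqref{GL} and \eqref{IAF} have the form
\begin{equation}\label{flow}
\partial_tX=f\nu,\qquad f=\Phi\big(X,\nu,F(Ah)\big),
\end{equation}
with $A=I$ for \eqref{GL}. We call a hypersurface admissible if the eigenvalues of $Ah$ lie in $\Gamma_k$. The flow is then parabolic where $\Phi_F<0$. This holds always for \eqref{IAF}, and where $u>0$ for \eqref{GL}.

A \emph{front} is a smooth immersion $(X,\nu)$ of a closed connected $n$-manifold into the unit tangent bundle of $\mathbb M$, such that $\langle dX,\nu\rangle=0$. The map $X$ itself need not be an immersion. For $0<\delta<\pi/2$ put
\[
\hat X=\exp_X(\delta\nu),\qquad \sn=\phi(\delta),\qquad \cn=\phi'(\delta),
\]
so that $\cn^2+K\sn^2=1$. We identify vectors at $X$ and $\hat X$ by parallel transport along the normal geodesic. Then $d\hat X=\cn\,dX+\sn\,\bar\nabla\nu$. If $\hat X$ is an immersion, with Weingarten map $\hat h$, the Jacobi equation gives
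\[
dX=B\,d\hat X,\qquad \bar\nabla\nu=N\,d\hat X,\qquad
B=\cn I-\sn\hat h,\qquad N=K\sn I+\cn\hat h .
\]
Where $B$ is invertible, $X$ is an immersion and
\begin{equation}\label{LL}
h=NB^{-1},\qquad B=(\cn I+\sn h)^{-1}.
\end{equation}
The second identity is the analogue of the formula $(D^2u+(K+1)I)^{-1}$ in \cite{DZ}. Define polynomials $P_j$ in $\hat h$ by
\[
\det(B+tAN)=\sum_{j=0}^nt^jP_j .
\]
Where $B$ is invertible, $P_j=\sigma_j(Ah)\det B$. So $F(Ah)$ equals
\[
\hat F=\Big(\frac{\binom nlP_k}{\binom nkP_l}\Big)^{\frac1{k-l}},
\]
which makes sense also when $\det B=0$, because $l\ge1$. We call a front \emph{admissible} if, for some $\delta$, the map $\hat X$ is an immersion, $B\ge0$, and $P_1,\dots,P_k>0$. Since $P_1>0$, the kernel of $B$ then has dimension at most one.

\begin{lem}\label{adm}
Suppose that near each point a front is a $C^1$ limit of the lifts $(X,\nu)$ of smooth hypersurfaces which satisfy, with uniform constants,
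\[
-C\le\kappa_n\le\kappa_2\le C,\qquad \sigma_j(Ah)\ge c(1+|\kappa_1|)\quad(1\le j\le k).
\]
Then the front is admissible.
\end{lem}

\begin{proof}
Fix $\delta$ small. On the approximating hypersurfaces, $\cn+\sn\kappa_i\ge c(1+|\kappa_i|)$ for all $i$. Hence
\[
|d\hat X(\xi)|\ge c\big(|dX(\xi)|+|\bar\nabla_\xi\nu|\big),\qquad B\ge0,\qquad
P_j=\frac{\sigma_j(Ah)}{\det(\cn I+\sn h)}\ge c .
\]
The first inequality passes to the limit and shows that $\hat X$ is an immersion. Then $B$ and $N$ converge, and the other two inequalities pass to the limit as well.
\end{proof}

\begin{lem}\label{ell}
On an admissible front, $\partial\hat F/\partial\hat h$ is positive definite.
\end{lem}

\begin{proof}
Work at one point, and replace $\hat h$ by $\hat h-\e I$ with $\e>0$ small. Then $B>0$ and $P_j>0$ for $j\le k$. The matrix $S=A^{1/2}hA^{1/2}$ given by \eqref{LL} has eigenvalues in $\Gamma_k$, and $F(S)\ge c$. Lemma \ref{key} gives $\partial F/\partial S\ge c(I+S^2)^{-1}$. Thus
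\[
\frac{\partial F}{\partial h}\ge c\,(A^{-1}+hAh)^{-1}\ge c\,(I+h^2)^{-1}.
\]
By \eqref{LL}, a variation of $\hat h$ changes $h$ by $dh=B^{-1}\,d\hat h\,B^{-1}$. Therefore
\[
\frac{\partial\hat F}{\partial\hat h}=B^{-1}\frac{\partial F}{\partial h}B^{-1}\ge c\,(B^2+N^2)^{-1},
\]
with $c$ independent of $\e$. Let $\e\to0$.
\end{proof}

\section{Edge inequality}\label{s3}

Let $E\subset\mathbb M$ be a submanifold of codimension two. We say that a front contains the \emph{edge} $E$ if $(X,\nu)$ maps some open set diffeomorphically onto an open part of the unit normal bundle of $E$. There $\hat X$ parametrizes a piece of the tube of radius $\delta$ around $E$.

Fix $x\in E$, and let $\nu(\vartheta)$ run through the unit normals at $x$ with unit speed. On $T_xE$ we have the two symmetric forms
\[
h_\vartheta(\xi,\xi')=\langle\bar\nabla_\xi\nu,\xi'\rangle,\qquad
m_\vartheta(\xi,\xi')=\langle A(\nu(\vartheta))^{-1}\xi,\xi'\rangle .
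\]
The form $h_\vartheta$ is the second fundamental form of $E$ in the direction $\nu(\vartheta)$. It depends linearly on $\nu(\vartheta)$.

\begin{lem}\label{edge}
On an edge of an admissible front,
\begin{equation}\label{Fedge}
\hat F=\bigg(\frac{\binom nl\,\sigma_{k-1}(m_\vartheta^{-1}h_\vartheta)}{\binom nk\,\sigma_{l-1}(m_\vartheta^{-1}h_\vartheta)}\bigg)^{\frac1{k-l}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau=\nu'(\vartheta)$. Along the normal circle, $dX=0$ and $\bar\nabla\nu=\tau$. Along a curve in $E$ with velocity $\xi$, on which $\nu$ is parallel in the normal bundle, $dX=\xi$ and $\bar\nabla\nu=h_\vartheta\xi$. So on $T_xE\oplus\R\tau$ we have
\[
B=B'\oplus0,\qquad N=h_\vartheta B'\oplus\sn^{-1},\qquad B'=(\cn I+\sn h_\vartheta)^{-1}.
\]
Expanding along the column of $\tau$ gives
\[
\det(B+tAN)=\det A\,\det(A^{-1}B+tN)=t\,\sn^{-1}\det A\,\det B'\,\det(m_\vartheta+th_\vartheta).
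\]
Hence $P_j$ is $\sigma_{j-1}(m_\vartheta^{-1}h_\vartheta)$ times a factor independent of $j$.
\end{proof}

Let $f(\vartheta)=\Phi(x,\nu(\vartheta),\hat F)$ be the speed along the normal circle. The next result shows that $f''+f\ge0$ is necessary for the flow to preserve smoothness.

\begin{prop}\label{crit}
Let $(X,\nu)$ be an admissible front along which $\Phi_F<0$. Suppose that it contains an edge, at one point of which
\begin{equation}\label{neg}
f''+f<0 .
\end{equation}
Then for all small $\e>0$, the map $\exp_X(\e\nu)$ is a smooth admissible hypersurface, and the solution of \eqref{flow} starting from it has maximal existence time $T_\e\le C\e$. As $t\to T_\e$ we have $\max\kappa_1\to\infty$, while
\[
C^{-1}\le F\le C,\qquad -C\le\kappa_n\le\kappa_2\le C\qquad\text{on }[0,T_\e).
\]
Moreover, the fronts of the solution are within $C\e$ of $(X,\nu)$ in $C^1$.
\end{prop}

\begin{proof}
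For a hypersurface near $\hat X$, recover $(X,\nu)$ by going back a distance $\delta$ along the normal geodesics, and put $\hat f=\Phi(X,\nu,\hat F)$. This is a smooth function of the position, the normal and the Weingarten map. By Lemma \ref{ell}, the flow with normal speed $\hat f$ is strictly parabolic at $\hat X$.

Write the evolving hypersurfaces as normal graphs over $\hat X$. We obtain a scalar equation $v_t=\mathcal G(y,v,\nabla v,\nabla^2v)$ on a closed manifold, which is smooth and strictly parabolic near $v=0$. By the standard local theory (see \cite[Chapter 8]{Lun}), there are $t_0,\e_0>0$ such that the solutions with $v(\cdot,0)\equiv\e$ exist for $0\le t\le t_0$ and $|\e|\le\e_0$, and are smooth in $(y,t,\e)$. We decrease $t_0$ and $\e_0$ so that $P_1,\dots,P_k\ge c$ and the second smallest eigenvalue of $B$ is at least $c$ throughout.

Let $y_0$ be the point where \eqref{neg} holds, and let $b(t,\e)$ be the smallest eigenvalue of $B$ over $y_0$. It is simple, hence smooth, and $b(0,0)=0$. At $t=\e=0$ it corresponds to the principal curvature $\hat\kappa=\cn/\sn$ of the tube, with principal direction $\tau$ along the normal circle. This circle is a geodesic circle of radius $\delta$ in the totally geodesic surface $\exp_x(T_xE^\perp)$. Its acceleration is normal to the tube, so it is a geodesic of the tube, with arc length $\sn\,d\vartheta$. The variation formula for the Weingarten map gives
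\[
\partial_t\hat\kappa=-\nabla^2\hat f(\tau,\tau)-(\hat\kappa^2+K)\hat f=-\frac{f''+f}{\sn^2}.
\]
Therefore
\[
\partial_tb(0,0)=\frac{f''+f}{\sn}<0 .
\]
It follows that $b(C\e,\e)<0$ for some constant $C$ and all small $\e>0$.

At $t=0$ the graph is the parallel hypersurface of $\hat X$ at distance $\e$. The principal curvatures of $\hat X$ are at most $(\phi'/\phi)(\delta)$. So those of the graph are at most $(\phi'/\phi)(\delta+\e)$, which is strictly smaller. Thus $B>0$ everywhere at $t=0$. Let $T_\e\in(0,C\e)$ be the first time at which $B$ has a zero eigenvalue somewhere.

For $t<T_\e$ we have $B>0$ and $P_j>0$, so $X(\cdot,t)$ is a smooth admissible hypersurface. By the Gauss lemma it has the same normal speed as its parallel hypersurface. Hence it is the solution of \eqref{flow} starting from $\exp_X(\e\nu)$, up to reparametrization. By \eqref{LL}, $h=\sn^{-1}(B^{-1}-\cn I)$. So $\max\kappa_1\to\infty$ as $t\to T_\e$, and the other curvatures stay bounded. The remaining statements follow from the smoothness of $v$ in $(y,t,\e)$.
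\end{proof}

A closed connected immersed hypersurface with $u>0$ is a radial graph, since its radial projection is a covering of $S^n$. So if $u>0$ on the front, the hypersurfaces in Proposition \ref{crit} are embedded and star-shaped.

\section{Curvature blow-up}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
We cut a small cap off $S$ and keep the resulting edge.

Use the gnomonic model if $K=1$ and the Klein model if $K=-1$, centered at $o$. Geodesics are straight lines in these models. Hence, on a compact set, the model changes lengths by bounded factors and multiplies second fundamental forms by positive factors that are bounded above and below. In the model, $S$ is a Euclidean sphere of some radius $R$.

For small $\eta>0$, choose a smooth function $r\ge0$ on $[0,\pi]$ which is a positive constant near $0$ and satisfies
\[
r=0\ \text{ on }[\eta^2,\eta/2],\qquad r\le R\ \text{ on }[\eta/2,\eta],\qquad r=R\ \text{ on }[\eta,\pi],
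\]
and $\int_0^\eta r(\alpha)\cos\alpha\,d\alpha=R\sin\eta$. Put
\[
y(\alpha)=\int_0^\alpha r(t)\cos t\,dt,\qquad z(\alpha)=R\cos\eta+\int_\alpha^\eta r(t)\sin t\,dt .
\]
The points $(y(\alpha)\omega,z(\alpha))$, $\omega\in S^{n-1}$, bound a convex body, with Euclidean normal $(\sin\alpha\,\omega,\cos\alpha)$. Its principal radii are $r$ and $y/\sin\alpha$. The latter has multiplicity $n-1$ and lies between two positive constants. Parametrized by the normal, the boundary defines a front in $\mathbb M$. This front coincides with $S$ for $\alpha\ge\eta$. For $\alpha\le\eta$, its points and normals are within $O(\eta)$ of those of $S$ at the pole. In particular $u>0$.

The Euclidean parallel bodies are smooth. Their curvatures in $\mathbb M$ satisfy $c\le\kappa_n\le\kappa_2\le C$, uniformly as they shrink to the body. So $\sigma_j(h)\ge c(1+\kappa_1)$ for all $1\le j\le n$. By Lemma \ref{adm} the front is admissible, with $P_1,\dots,P_n>0$. Also $N>0$, because $N=h(\cn I+\sn h)^{-1}\ge cI$ on the parallel bodies.

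For $\eta^2<\alpha<\eta/2$ the functions $y$ and $z$ are constant, and $y\ge R\sin(\eta/2)$. So the front contains an edge $E$, which is an orbit of the rotation group. By symmetry there is a normal vector $a$ at $x\in E$ with $h_\vartheta=\langle a,\nu(\vartheta)\rangle I$. Thus $h_\vartheta$ varies only in the radial direction. By \eqref{Fedge},
\[
\hat F=c_*\langle a,\nu\rangle,\qquad c_*=(k/l)^{1/(k-l)}>1 .
\]
The field $V$ is normal to $E$ and satisfies $\bar\nabla V=\phi'I$. For a unit vector $\xi\in T_xE$ this gives
\[
\langle a,V\rangle=\langle\bar\nabla_\xi V,\xi\rangle=\phi'.
\]
Along the normal circle $\phi'$ is constant, and
\[
f=\phi'-c_*Q(\nu),\qquad Q(\nu)=\langle V,\nu\rangle\langle a,\nu\rangle .
\]
A quadratic form on a plane satisfies $Q''+Q=2\operatorname{tr}Q-3Q$ on the unit circle. Here $\operatorname{tr}Q=\langle a,V\rangle=\phi'$. Hence
\begin{equation}\label{formula}
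f''+f=3u\hat F-(2c_*-1)\phi'.
\end{equation}

At $\alpha=2\eta^2$, the Euclidean curvature of $E$ in the direction of the normal is $\sin\alpha/y=O(\eta)$. So $\hat F=O(\eta)$ there, whereas $u\le C$ and $\phi'\ge c$, with constants independent of $\eta$. For small $\eta$, \eqref{formula} is negative. Now apply Proposition \ref{crit} with $\e$ small. The inequalities $u\ge c$ and $N\ge cI$ persist up to the time $T_\e$, and the second gives $\kappa_n\ge c$. After renaming $\eta$, the theorem follows.
\end{proof}

\begin{rem}
Formula \eqref{formula} can be checked directly for $K=0$, $n=k=2$, $l=1$. The support function $s$ solves $s_t=1-2s/(\Delta s+2s)$. If $E$ is the unit circle in a plane through $o$, then $s=\sin\vartheta$ on the edge, where $\vartheta$ is the angle from the axis. So $s_t=\cos2\vartheta$. The radius of curvature $s_{\vartheta\vartheta}+s$ vanishes, and its time derivative is $-3\cos2\vartheta$, which is negative for $\vartheta<\pi/4$. The equation for $s$ remains strictly parabolic when this radius changes sign. Its solvability therefore does not imply that the hypersurface stays smooth.
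\end{rem}

\begin{proof}[Proof of Corollary \ref{dual}]
Take $k=n-m+1$ and $l=k-1$ in the preceding proof. Consider the family of fronts on the whole interval $[0,t_0]$ from the proof of Proposition \ref{crit}, with $t_0$ so small that $N>0$, $u>0$ and $P_1,\dots,P_n>0$.

View $S^{n+1}$ in $\R^{n+2}$, so that $\phi'=\langle X,o\rangle$ and $u=-\langle\nu,o\rangle$. Since $N>0$, the polar map $X^*=\nu$ is a smooth immersion, with normal $\nu^*=X$ and Weingarten map $h^*=BN^{-1}$. With respect to the center $-o$ we have $(\phi')^*=u$ and $u^*=\phi'$. Moreover $\sigma_j(h^*)=P_{n-j}/P_n$. So the eigenvalues of $h^*$ lie in $\Gamma_{n-1}$, and $\hat F=(H_{m-1}/H_m)(h^*)$. The normal speed of $X^*$ is
\[
\langle\partial_t\nu,X\rangle=-\hat f=(\phi')^*\frac{H_{m-1}}{H_m}(h^*)-u^*.
\]
Thus $X^*$ is a smooth solution of \eqref{BGL}. It is strictly convex at $t=0$, and it has a negative principal curvature at $t=C\e$, because $b(C\e,\e)<0$.
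\end{proof}

\begin{proof}[Proof of Theorem \ref{aniso}]
Note that $2\le k\le n-1$, so $n\ge3$.

\smallskip
\textit{Step 1. The normal plane of the edge.}
The second fundamental form of $\W$ at the point $D\gamma(\nu)$ is $\II=\langle A(\nu)^{-1}\cdot,\cdot\rangle$. The tensor $\nabla\II$ is symmetric. Its trace-free part with respect to $\II$ is a nonzero multiple of the Fubini--Pick form. By the theorem of Maschke, Pick and Berwald \cite[Chapter II]{NS}, a connected nondegenerate hypersurface on which this form vanishes is part of a quadric. So there is a normal $\nu_0$ at which $\nabla\II$ has a nonzero trace-free part.

At this point there are $\II$-orthonormal vectors $e,\xi,\xi'$ with $\nabla\II(e,\xi,\xi')\ne0$. Indeed, the cubic forms that vanish on all orthonormal triples form an $O(n)$-invariant subspace, which does not contain the trace-free form $x_1x_2x_3$. The trace-free forms and the pure trace forms are inequivalent irreducible representations. So this subspace contains only pure trace forms.

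Put
\[
\tau_0=\frac{A(\nu_0)^{-1}e}{|A(\nu_0)^{-1}e|},\qquad \nu(\vartheta)=\cos\vartheta\,\nu_0+\sin\vartheta\,\tau_0,\qquad \mathcal T=\{\nu_0,\tau_0\}^\perp .
\]
Then $\xi,\xi'\in\mathcal T$. The curve $D\gamma(\nu(\vartheta))$ in $\W$ has initial velocity proportional to $e$. The constant vectors $\xi,\xi'$ are tangent to $\W$ along it, hence parallel. So the forms $m_\vartheta$ on $\mathcal T$ satisfy $m_0'(\xi,\xi')\ne0$, while $m_0(\xi,\xi')=0$. Thus $m_0'$ is not a multiple of $m_0$. Choose an $m_0$-orthonormal basis of $\mathcal T$ in which
\[
m_0'=\operatorname{diag}(\mu_1,\dots,\mu_{n-1}),\qquad \mu_1\ge\dots\ge\mu_{n-1},\qquad\mu_1>\mu_{n-1}.
\]

\smallskip
\textit{Step 2. The second fundamental form of the edge.}
We find symmetric forms $Y,Z$ on $\mathcal T$ such that $m_0^{-1}Y$ has eigenvalues in $\Gamma_{k-1}$, and \eqref{neg} holds at $\vartheta=0$ for
\begin{equation}\label{YZ}
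h_\vartheta=\cos\vartheta\,Y+\sin\vartheta\,Z .
\end{equation}
Let $Y_0=\operatorname{diag}(y)$, where
\[
y=\Big(1,\dots,1,-\frac{n-k}{k-1}\Big)\in\R^{n-1}.
\]
Then $\sigma_{k-1}(y)=0$, and $\sigma_j(y)>0$ for $j\le k-2$. The numbers $y_i\sigma_{k-2}(y|i)$ have sum $(k-1)\sigma_{k-1}(y)=0$. The last one is negative, so the others have a common value $b_0>0$. The function
\[
d(\vartheta,t)=\sigma_{k-1}\big(m_\vartheta^{-1}(Y_0+tm_0)\big)
\]
therefore satisfies, at $(0,0)$,
\[
d=0,\qquad d_t=(n-k+1)\sigma_{k-2}(y)>0,\qquad d_\vartheta=-b_0\sum_{i\le n-2}(\mu_i-\mu_{n-1})\ne0 .
\]
Put $\alpha=-d_\vartheta/d_t$ and $Z=\alpha m_0+\beta Y_0$. The radial parameter $\beta$ is still free. With $\ell=\cos\vartheta+\beta\sin\vartheta$, homogeneity gives
\[
g(\vartheta):=\sigma_{k-1}\big(m_\vartheta^{-1}(\cos\vartheta\,Y_0+\sin\vartheta\,Z)\big)=\ell^{k-1}\,d\Big(\vartheta,\frac{\alpha\sin\vartheta}{\ell}\Big).
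\]
Since $\sin\vartheta/\ell=\vartheta-\beta\vartheta^2+O(\vartheta^3)$, we have $g(0)=g'(0)=0$ and
\[
g''(0)=d_{\vartheta\vartheta}+2\alpha d_{\vartheta t}+\alpha^2d_{tt}+2\beta d_\vartheta .
\]
This is a nonconstant affine function of $\beta$. Fix $\beta$ so that $g''(0)>0$.

Now let $Y=Y_0+\varsigma m_0$ with $\varsigma>0$ small, so that $m_0^{-1}Y$ has eigenvalues in $\Gamma_{k-1}$. For \eqref{YZ}, the function $g_\varsigma=\sigma_{k-1}(m_\vartheta^{-1}h_\vartheta)$ satisfies
\[
c\varsigma\le g_\varsigma(0)\le C\varsigma,\qquad |g_\varsigma'(0)|\le C\varsigma,\qquad g_\varsigma''(0)\ge c .
\]
Also $\sigma_{l-1}(m_0^{-1}Y)\ge c$, because $l-1\le k-2$. By \eqref{Fedge}, the speed $f=\gamma/\hat F$ satisfies $|(\log f)'|\le C$ and $(\log f)''\le C-c/\varsigma$ at $\vartheta=0$. Hence
\[
f''+f=f\big((\log f)''+((\log f)')^2+1\big)<0
\]
for small $\varsigma$. We fix $Y$ and $Z$.

\smallskip
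\textit{Step 3. A closed smooth hypersurface.}
Use coordinates $(x_1,x',x_{n+1})$ with $\tau_0=e_1$, $x'\in\mathcal T$ and $\nu_0=-e_{n+1}$. Graphs $x_{n+1}=v(x_1,x')$ are oriented by the downward normal. Admissibility is an open condition on $(Dv,D^2v)$. For fixed $Dv$, the admissible Hessians form a convex cone that is stable under adding nonnegative matrices.

Let $Dv=0$ and $D^2v=\Lambda\oplus Y$. The coefficient of $\Lambda$ in $\det(I+tAh)$ is $t\det A\,\det(m_0+tY)$. So $S_0=\Lambda_0\oplus Y$ is admissible for some large $\Lambda_0$. For $\Lambda>\Lambda_0$, to be fixed in Step 4, put
\[
v_1=\frac\Lambda2\Big(x_1+\frac12Z(x',x')\Big)^2+\frac12Y(x',x').
\]
Take a translate of $\varrho\W$ that passes through the origin with outer normal $\nu_0$, and write it locally as the graph of $v_2$. For small $\varrho$ we have $D^2v_2(0)>D^2v_1(0)$. Let $\chi$ be smooth and convex, with $\chi(t)=0$ for $t\le1$ and $\chi(t)=t-2$ for $t\ge3$. For small $\eta'>0$ set
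\[
v=v_1+\eta'\chi\Big(\frac{v_2-v_1}{\eta'}\Big).
\]
Then $v=v_1$ near $0$, and $v=v_2-2\eta'$ outside a ball of radius $C\sqrt{\eta'}$. In this ball $Dv=O(\sqrt{\eta'})$, and
\[
D^2v\ge(1-\chi')D^2v_1+\chi'D^2v_2 .
\]
The segment from $D^2v_1(0)$ to $D^2v_2(0)$ is a compact set of admissible matrices at slope zero. So the graph of $v$ is admissible for small $\eta'$. It closes up to a smooth admissible hypersurface $\Sigma$, which is as close as we like in $C^1$ to a translate of $\varrho\W$.

\smallskip
\textit{Step 4. Inserting the edge.}
A smooth function $w(p,x')$ defines a piece of a front by the partial Legendre transform:
\[
X=(w_p,\ x',\ pw_p-w),\qquad \nu\ \text{ a positive multiple of }\ (p,\,-w_{x'},\,-1).
\]
Where $w_{pp}>0$ this is a graph, with $Dv=(p,-w_{x'})$ and
\begin{equation}\label{PL}
D^2v=\big(0\oplus(-w_{x'x'})\big)+\frac{\zeta\otimes\zeta}{w_{pp}},\qquad \zeta=(1,-w_{px'}).
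\end{equation}
The graph of $v_1$ corresponds to
\[
w_1=\frac{p^2}{2\Lambda}-\frac12(Y+pZ)(x',x').
\]

Fix a smooth compactly supported function $\theta(p)$ with $\theta=p^2/2$ near $0$ and $\theta''\le1$. Fix also a cutoff $0\le\psi(x')\le1$ equal to $1$ near $0$. In $\Sigma$, replace $w_1$ by
\[
w=w_1-\frac{r^2}{\Lambda}\,\theta\Big(\frac pr\Big)\psi\Big(\frac{x'}r\Big).
\]
For small $r$ this changes $\Sigma$ only inside the graph of $v_1$, and it moves $(X,\nu)$ by $O(r)$. We obtain a closed front. In the modified region,
\[
0\le w_{pp}\le\frac{C_0}\Lambda,\qquad |w_{px'}|+|w_{x'x'}+Y|\le\frac{C_0}\Lambda+Cr,\qquad |(p,w_{x'})|\le Cr,
\]
where $C_0$ depends only on $\theta$ and $\psi$.

Fix $\Lambda$ large, then $\varrho$ and $\eta'$ as in Step 3, and then $r$ small. For small $\e'>0$, the functions $w+\e'p^2$ define smooth graphs. By \eqref{PL}, their Hessians have the form
\[
D^2v=S+t\,\zeta\otimes\zeta,\qquad t\ge0,
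\]
with $(Dv,S,\zeta)$ in a small neighborhood of $(0,S_0,e_1)$. Each $\sigma_j(Ah)$, $j\le k$, is an affine function of $t$. Its value at $t=0$ and its slope are bounded below, since $S_0$ is admissible. So these graphs satisfy the hypotheses of Lemma \ref{adm}, and the front is admissible.

Near $(p,x')=0$ we have $w=-\frac12(Y+pZ)(x',x')$. There the front is an open part of the unit normal bundle of
\[
E=\Big\{\Big(-\tfrac12Z(x',x'),\ x',\ \tfrac12Y(x',x')\Big)\Big\}.
\]
The second fundamental form of $E$ at the origin is \eqref{YZ}. By Step 2, Proposition \ref{crit} applies. The flow \eqref{IAF} commutes with translations and dilations. After translating and dilating by $1/\varrho$, the initial hypersurfaces are star-shaped and as close to $\W$ as we like in $C^1$. This proves the first assertion.

Finally, suppose that $\gamma$ is even and $\W$ is an ellipsoid. Up to tangential terms, \eqref{IAF} is $\partial_tX=D\gamma(\nu)/F(\kappa^\gamma)$, which is equivariant under linear maps. A linear map taking $\W$ to the unit sphere turns it into $\partial_tX=F(\kappa)^{-1}\nu$. By \cite{Ger,Urb}, this flow exists for all time from every star-shaped hypersurface with $\kappa\in\Gamma_k$.
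\end{proof}

\begin{thebibliography}{99}

\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations 47 (2013), 611--665.

\bibitem{CGLS} C. Chen, P. Guan, J. Li and J. Scheuer, \emph{A fully-nonlinear flow and quermassintegral inequalities in the sphere}, Pure Appl. Math. Q. 18 (2022), 437--461.

\bibitem{DXZ} W. Dong, S. Xu and R. Zhang, \emph{Pogorelov interior estimates for sum-of-Hessians equations}, arXiv:2603.15345.

\bibitem{DZ} W. Dong and R. Zhang, \emph{Interior Hessian estimates for Hessian quotient equations}, arXiv:2608.19087.

\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990), 299--314.

\bibitem{GL09} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

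\bibitem{GL15} P. Guan and J. Li, \emph{A mean curvature type flow in space forms}, Int. Math. Res. Not. (2015), 4716--4740.

\bibitem{GL18} P. Guan and J. Li, \emph{A fully-nonlinear flow and quermassintegral inequalities}, Sci. Sin. Math. 48 (2018), 147--156.

\bibitem{GL21} P. Guan and J. Li, \emph{Isoperimetric type inequalities and hypersurface flows}, J. Math. Study 54 (2021), 56--80.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.

\bibitem{HM} F. Han and Y. Ma, \emph{Interior curvature estimates for graphical curvature quotient equations}, arXiv:2609.39276.

\bibitem{HLW} Y. Hu, H. Li and Y. Wei, \emph{Locally constrained curvature flows and geometric inequalities in hyperbolic space}, Math. Ann. 382 (2022), 1425--1474.

\bibitem{Iva} M. N. Ivaki, \emph{Deforming a hypersurface by principal radii of curvature and support function}, Calc. Var. Partial Differential Equations 58 (2019).

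\bibitem{LW} Z. Li and K. Wu, \emph{Interior Hessian estimates for $k$-convex solutions of Hessian quotient equations}, arXiv:2610.18252.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MS} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. 173 (2024).

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge University Press, 1994.

\bibitem{QY} G. Qiu and J. Yan, \emph{Interior estimates for Hessian quotient equations}, arXiv:2609.24549.

\bibitem{Urb} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990), 355--372.

\bibitem{Xia1} C. Xia, \emph{Inverse anisotropic curvature flow from convex hypersurfaces}, J. Geom. Anal. 27 (2017), 2131--2154.

\bibitem{Xia2} C. Xia, \emph{Inverse anisotropic mean curvature flow and a Minkowski type inequality}, Adv. Math. 315 (2017), 102--129.

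\end{thebibliography}

\end{document}
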